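# Regular models and separated moduli stacks of singular complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Pukhlikov's conjecture on the uniqueness of regular models of complete intersections, over any discrete valuation ring. The only exceptions are quadrics and odd-dimensional intersections of two quadrics. We also determine exactly when the moduli stack of nodal complete intersections is separated, and give separatedness criteria for worse singularities.

**MSC classification:** 14D23, 14M10, 14D06

## 1. Introduction

We first recall what is known about uniqueness of limits of complete intersections. We then state our results, in which the limits may be singular.

### 1.1. Uniqueness of limits

Fix integers $1\le c\le N-1$ and $2\le d_1\le\dots\le d_c$, and set $n=N-c$. All complete intersections lie in $\mathbb P^N$ and have multidegree $(d_1,\dots,d_c)$.

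Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$. A *family* is a subscheme $Z\subset\mathbb P^N_R$ defined by forms of degrees $d_1,\dots,d_c$ whose reductions form a regular sequence. Equivalently, $Z$ is flat with complete intersection fibres (see [Be, Lemme 2.4]). Its generic and special fibres are written $Z_\eta$ and $Z_s$.

**Question 1.1.** Let $Z,Z'$ be families, and let $f_\eta\in PGL_{N+1}(K)$ satisfy $f_\eta(Z_\eta)=Z'_\eta$. Does $f_\eta$ extend to an automorphism of $\mathbb P^N_R$?

By flatness, an extension sends $Z$ onto $Z'$. For smooth families that are not Fano, the answer is positive by Matsusaka and Mumford [MM]. Benoist settled the smooth case completely.

**Theorem 1.2** ([Be, Théorème 1.7]). *If $Z$ and $Z'$ are smooth over $R$ and are not quadric hypersurfaces, then $f_\eta$ extends. Equivalently, the moduli stack $\mathcal M$ of smooth complete intersections is separated, except for quadrics.*

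In birational geometry one meets families whose total space is regular but whose special fibre is singular. Pukhlikov [Pu] answered Question 1.1 positively for such families of hypersurfaces of degree at least $3$, with $R=\mathbb C[[t]]$ and $n\ge2$. He made the following conjecture, which is left open in [Be, §2.1.2].

**Conjecture 1.3.** *Fix $c$. For $N$ large and outside finitely many multidegrees, $f_\eta$ extends whenever $Z$ and $Z'$ are regular.*

One can also ask which singular varieties may be added to $\mathcal M$ without destroying separatedness. For hypersurfaces, GIT gives answers: nodal hypersurfaces are stable in degree at least $4$ by Mordant [Mo], and complex nodal cubics of dimension at least $2$ are stable by S. G. Park [SP]. In characteristic zero, the theory of canonical models applies to varieties of general type, and [BX] applies to those Fano varieties known to be K-stable.

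### 1.2. Statement of the theorems

Our first theorem proves Conjecture 1.3 for every $N$ and every $R$, with the exact list of exceptions.

**Theorem 1.4.** *Suppose that $Z$ and $Z'$ are regular. Then $f_\eta$ extends, except possibly in the following cases:*

1. *$c=1$ and $d_1=2$;*
2. *$c=2$, $d_1=d_2=2$, $N$ is odd, and neither $Z_s$ nor $Z'_s$ is smooth.*

*Both exceptions occur for every $N$ allowed. In case 2, if $f_\eta$ does not extend, it multiplies half of the coordinates by a uniformizer, up to automorphisms of $\mathbb P^N_R$ at the source and target.*

This contains Theorem 1.2. A *model* of a complete intersection $X\subset\mathbb P^N_K$ is a family together with a projective equivalence between its generic fibre and $X$.

**Corollary 1.5.** *Let $X$ be a complete intersection other than a quadric. Up to $PGL_{N+1}(R)$, it has at most one regular model, unless it is an odd-dimensional intersection of two quadrics, in which case it has at most two.*

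Now let $H$ be the Hilbert scheme over $\mathbb Z$ of all complete intersections. The stacks below are open in $[PGL_{N+1}\backslash H]$ and contain $\mathcal M$. A *node* is a hypersurface singularity with nondegenerate Hessian.

**Theorem 1.6.** *The stack of complete intersections with at worst nodes is separated, except exactly for quadrics, intersections of two quadrics, and plane cubics.*

To go further, assume that $k$ is algebraically closed. Let $\mu(Z)$ be the largest multiplicity of a local ring of $Z$ at a closed point. Let $e(Z)$ be the largest embedding codimension $\dim\mathfrak m/\mathfrak m^2-\dim Z$ of such a ring. Both are at most the corresponding invariants of $Z_s$. For $0\le r\le c$, put
$$\tau(r)=\sum_{i>c-r}(d_i-2).$$

**Theorem 1.7.** *Suppose that $k$ is algebraically closed and that $f_\eta$ does not extend.*

1. *If $Z_s$ and $Z'_s$ are reduced, then $\mu(Z)+\mu(Z')\ge 2+\tau(c)$.*
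2. *If $Z_s$ and $Z'_s$ are integral, then $\tau(e(Z))+\tau(e(Z'))\ge\tau(c)$.*

**Corollary 1.8.**

1. *The stack of geometrically reduced complete intersections with all multiplicities at most $\mu$ is separated if $2(\mu-1)<\tau(c)$.*
2. *The stack of geometrically integral complete intersections with embedding codimension at most $e$ everywhere is separated if $2\tau(e)<\tau(c)$.*
3. *If $n\ge3$ and $(c-1)(d_c-2)<(c+1)(d_1-2)$, the stack in 2 is separated if and only if $2e<c$.*

These separated stacks, like that of Theorem 1.6, have finite stabilizers. They are therefore Deligne–Mumford in characteristic zero, and they have separated coarse moduli spaces over $\mathbb Z$ by [KM]. We do not determine the optimal $\mu$ and $e$ for an arbitrary multidegree.

The obstacle for $c\ge2$, pointed out in [Be, §2.1.2], is that the equations of $Z$ and $Z'$ cannot in general be matched one by one. We avoid it by studying the determinant and the minors of the matrix that relates the two systems of equations. The determinant plays the role of the discrepancies in the work of J. Park [JP] and Cheltsov–Park [CP] on Fano fibrations. The diagonal form of $f_\eta$ and the linear spaces $P,P'$ below are taken from [Be].

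## 2. Regular families

Let $t$ be a uniformizer of $R$ and $v$ the valuation of $K$. In this section $k$ is arbitrary. We reduce Theorem 1.4 to the case where all the equations are quadrics, and treat that case by a dimension count.

### 2.1. Generalities

Let $F=(F_1,\dots,F_c)$ be a column of equations for a family $Z$. The ring $R[x]/(F)$ is flat over $R$. On each fibre, the $F_i$ generate the homogeneous ideal. The fibres are Cohen–Macaulay, geometrically connected, linearly normal, and contained in no hyperplane [Be, Proposition 2.3].

**Lemma 2.1.** *If $Z$ is regular, then $Z_s$ is reduced.*

*Proof.* Otherwise, since $Z_s$ is Cohen–Macaulay, it contains an integral component $\Gamma$ with multiplicity at least $2$. Let $\mathcal J$ be the ideal of $\Gamma$ in $\mathbb P^N_R$. As $\Gamma$ is a Cartier divisor on $Z$, the conormal sequence
$$0\to\bigoplus_i\mathcal O_\Gamma(-d_i)\to\mathcal J/\mathcal J^2\to\mathcal O_Z(-\Gamma)|_\Gamma\to0$$
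is exact. The section $t$ of the middle term is nonzero, because $\mathbb P^N_k$ is regular. Its image on the right is zero by the choice of $\Gamma$. But the left term has no nonzero section, since $\Gamma$ is integral and projective of dimension $n\ge1$. ∎

### 2.2. Projective automorphisms

#### 2.2.1. Diagonal form

From now on, assume that $f_\eta$ does not extend. By the theory of elementary divisors, there are coordinates $x$ for $Z$ and $x'$ for $Z'$ in which $f_\eta$ is the identification
$$x_j=t^{\alpha_j}x'_j,\qquad 0=\alpha_0\le\dots\le\alpha_N=\alpha,\qquad\alpha>0.$$
Exchanging $Z$ and $Z'$ replaces $\alpha_j$ by $\alpha-\alpha_{N-j}$. This is the symmetry invoked below.

Let $a$ be the number of $\alpha_j$ equal to $0$, and $b$ the number equal to $\alpha$. The linear spaces
$$P=\{t=0,\ x_j=0\text{ for }\alpha_j>0\},\qquad P'=\{t=0,\ x'_j=0\text{ for }\alpha_j<\alpha\}$$
have dimensions $a-1$ and $b-1$, and the symmetry exchanges them. The *weight* of a term $\gamma\prod x_j^{m_j}$ is $v(\gamma)+\sum m_j\alpha_j$.

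#### 2.2.2. Comparison of the equations

Let $F'$ be a column of equations for $Z'$. Since $R[x']/(F')$ is torsion-free, a form over $R$ that vanishes on $Z'_\eta$ belongs to $(F')$. The same holds for $Z$. Hence there are $c\times c$ matrices $V$ over $R[x']$ and $V'$ over $R[x]$ such that
$$F\big((t^{\alpha_j}x'_j)_j\big)=V(x')F'(x'),\qquad F'\big((t^{\alpha-\alpha_j}x_j)_j\big)=V'(x)F(x).\tag{1}$$
We take their $(i,l)$ entries homogeneous of degree $d_i-d_l$. Their determinants then have degree $0$, so they lie in $R$. Put
$$\rho=v(\det V),\qquad\rho'=v(\det V').$$

Combining the two identities in (1) gives $V'VF'=\operatorname{diag}(t^{\alpha d_i})F'$. Since $F'$ is a regular sequence, it follows that
$$V'V=\operatorname{diag}(t^{\alpha d_i})\quad\text{over}\quad S:=K[x]/(F)=K[x']/(F').\tag{2}$$
Taking determinants, we obtain
$$\rho+\rho'=\alpha(d_1+\dots+d_c).\tag{3}$$

The formulas $x_j=t^{\alpha_j}x'_j$ define a morphism $g$ from the chart $x'_0=1$ to the chart $x_0=1$. It sends $Z'$ into $Z$ and the special fibre into $P$. Let $J$ and $J'$ be the $c\times N$ Jacobian matrices of $F$ and $F'$ in these charts. Differentiating (1), we find on $Z'$
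$$J\operatorname{diag}(t^{\alpha_j})=VJ',\qquad\text{hence}\qquad t^\alpha J=VJ'\operatorname{diag}(t^{\alpha-\alpha_j}).\tag{4}$$

**Proposition 2.2.** *If $Z$ is regular and $Z'_s$ is reduced, then $P$ meets $Z$ and $\rho\le c\alpha$.*

*Proof.* As $Z'_s$ is reduced and lies in no hyperplane, one of its generic points $\xi$ lies in the chart $x'_0=1$. Then $g(\xi)\in P\cap Z$. The ring $D=\mathcal O_{Z',\xi}$ is a discrete valuation ring with uniformizer $t$.

Let $(B,\mathfrak m)$ be the local ring of the product of the two charts at the point of the graph of $g$ above $\xi$. It is regular. Its quotient $B/(F(x))$ is a local ring of $Z\times_R\mathbb A^N_R$, so it is regular of dimension $\dim B-c$. The $F_i(x)$ are therefore linearly independent in $\mathfrak m/\mathfrak m^2$.

The elements $F'_l(x')$ and $x_j-t^{\alpha_j}x'_j$ lie in $\mathfrak m$. Taylor's formula and (1) give
$$F_i(x)\equiv\sum_lV_{il}F'_l(x')+\sum_jJ_{ij}\,(x_j-t^{\alpha_j}x'_j)\pmod{\mathfrak m^2}.$$
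So the matrix $(V\,|\,J)$ has rank $c$ over $B/\mathfrak m=D/tD$, and its columns generate $D^c$. By (4), $t^\alpha$ kills $D^c/VD^c$. This module has $c$ generators and length $\rho$, whence $\rho\le c\alpha$. ∎

### 2.3. Equations of degree 2

**Lemma 2.3.** *Suppose that all $d_i=2$, that $Z$ is regular at some point of $P\cap Z$, and that $Z'$ is regular at some point of $P'\cap Z'$. Let $\mathfrak a=(t,\ x_j:\alpha_j>0)$ be the ideal of $P$. Then we can choose $F$ so that*
$$F_i\equiv\sum_{\alpha_j=\alpha}L_{ij}\,x_j+t\,Q_i\pmod{\mathfrak a^2},$$
*where the $L_{ij}$ are linear and the $Q_i$ quadratic in $x_0,\dots,x_{a-1}$, and $Q_i=0$ if $\alpha>1$.*

*Proof.* The matrices $V,V'$ have entries in $R$. After changing $F$ and $F'$ by elements of $GL_c(R)$, we may assume that $V=\operatorname{diag}(t^{r_i})$. Then $V'=\operatorname{diag}(t^{2\alpha-r_i})$ by (2), and every term of $F_i$ has weight at least $r_i$ by (1).

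A term outside $\mathfrak a^2$ has weight at most $\alpha$. If $r_i>\alpha$, then $F_i\in\mathfrak a^2$, and $Z$ is regular at no point of $P\cap Z$. Thus $r_i\le\alpha$. By symmetry $2\alpha-r_i\le\alpha$, so $r_i=\alpha$. The terms of weight at least $\alpha$ outside $\mathfrak a^2$ are those displayed. ∎

In this situation $P\subset Z_s$. Consider
$$W=\Big\{(\lambda,x)\in\mathbb P^{c-1}_k\times P\ :\ \sum_i\lambda_iL_{ij}(x)=0\text{ for all }j\Big\}.$$
It parametrizes the points $x\in P$ together with a linear relation among the differentials at $x$ of the equations of $Z_s$. It is cut out by $b$ sections of the ample bundle $\mathcal O(1,1)$. Therefore, if $c\ge2$ and $a\ge b$,
$$W\neq\emptyset\qquad\text{and}\qquad\dim W\ge(c-2)+(a-b).\tag{5}$$
This is a variant of the count in [Be, §2.4.3].

### 2.4. End of the proof

*Proof of Theorem 1.4.* By Lemma 2.1, Proposition 2.2 applies to both families, so $\rho,\rho'\le c\alpha$. Then (3) gives $\sum d_i\le2c$, and all $d_i=2$.

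Assume $c\ge2$ and, by symmetry, $a\ge b$. Lemma 2.3 applies. Since $Z$ is regular along $P$, the matrix $(L_{ij}\,|\,Q_i)$ has rank $c$ at every point of $P$. Hence the section $\sum\lambda_iQ_i$ of the ample bundle $\mathcal O(1,2)$ vanishes nowhere on $W$.

It follows that $W$ is finite, so $c=2$ and $a=b$ by (5). As $W$ is nonempty, the $Q_i$ are not all zero, so $\alpha=1$. Thus $N+1=a+b=2a$, and $f_\eta$ has the stated form. Finally, $Z_s$ is not smooth because $W\neq\emptyset$. Since $a=b$, the same holds for $Z'_s$.

It remains to give counterexamples. Take $R=\mathbb C[[t]]$ and $Z'=Z$. For quadrics, as in [Be], take $x_0x_N+x_1^2+\dots+x_{N-1}^2=0$ and $f_\eta=\operatorname{diag}(t^{-1},1,\dots,1,t)$.

For $N+1=2a\ge4$, use coordinates $u_1,\dots,u_a,w_1,\dots,w_a$ and put
$$F_1=\sum_ju_jw_j,\qquad F_2=\sum_j\big(j\,u_jw_j+t\,u_j^2+w_j^2\big).$$
The substitution $(u,w)\mapsto(w,tu)$ multiplies both forms by $t$. It preserves $Z_\eta$ and does not extend.

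We check that $Z$ is a regular family. A nontrivial relation $\lambda_1dF_1+\lambda_2dF_2=0$ at a point of $Z_s$ reads
$$(\lambda_1+j\lambda_2)w_j=0,\qquad(\lambda_1+j\lambda_2)u_j+2\lambda_2w_j=0\qquad\text{for all }j.$$
So $(u_j,w_j)$ is nonzero for only one index $j$, and $F_1=F_2=0$ then gives $w_j=0$. The Jacobian thus has rank $2$ outside $a$ points. At these points $F_1\equiv w_j$ and $F_2\equiv jw_j+t$ modulo $\mathfrak m^2$, so $Z$ is regular there too. ∎

*Proof of Corollary 1.5.* Only case 2 of the theorem needs an argument. The transformation between two distinct regular models has determinant of valuation $(N+1)/2$ modulo $N+1$. This cannot hold for two transformations and also for their composite. ∎

## 3. Singular families

In this section $k$ is algebraically closed. Completing $R$ changes neither the $\alpha_j$ nor the completed local rings at closed points, so we assume that $R$ is complete. We keep the notation of §2.2.

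By the valuative criterion, as in [Be, Lemme 2.2], an open substack of $[PGL_{N+1}\backslash H]$ is separated exactly when Question 1.1 has a positive answer for its families over such rings. A substack containing a point whose stabilizer contains $\mathbb G_m$ is not separated.

### 3.1. Test sections

Suppose that $Z'_s$ is reduced. Its smooth points in the chart $x'_0=1$ form a nonempty open set. By Hensel's lemma, each closed point of this set lifts to a section $z'\in Z'(R)$. We call $z'$ a *test section* and put $z=g(z')\in Z(R)$. The section $z$ passes through a point $p\in P\cap Z_s$. By (4), $J(z)$ has rank $c$ over $K$.

### 3.2. Nodes

A complete intersection has at worst nodes if and only if its singular subscheme, defined by the maximal minors of the Jacobian, is unramified over the base field. This condition is open on $H$.

#### 3.2.1. A bound for the determinant

**Lemma 3.1.** *Suppose that $Z_s$ has at worst nodes and $Z'_s$ is integral. Then there are a test section and a maximal minor $J_I$ of $J$ with $v(J_I(z))\le\alpha_1$. Consequently,*
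$$\rho\le\alpha_1+\sum_{j=0}^{c-1}\alpha_{N-j}.$$

*Proof.* If $p$ is a smooth point of $Z_s$, some $J_I(z)$ is a unit.

For each node $p$ in the chart $x_0=1$, the quotient of $\widehat{\mathcal O}_{Z,p}$ by all the $J_I$ becomes $k$ modulo $t$. It is therefore a quotient of $R$, and $x_1$ is congruent in it to some $r_p\in R$. If $z$ passes through $p$, evaluation at $z$ gives
$$\min_Iv(J_I(z))\le v(t^{\alpha_1}z'_1-r_p).$$
The right side exceeds $\alpha_1$ for at most one value of $z'_1$ modulo $t$. There are finitely many nodes, and $x'_1/x'_0$ is nonconstant on the integral scheme $Z'_s$. So we can choose $z'$ avoiding all these values.

Finally, (4) gives $t^{\sum_{j\in I}\alpha_j}J_I(z)=\det V\cdot J'_I(z')$, which implies the bound on $\rho$. ∎

#### 3.2.2. Proof of Theorem 1.6 for $n\ge2$

Exclude the three exceptions, and let $Z_s,Z'_s$ have at worst nodes. They are normal and connected, hence integral. Put $\gamma_j=\alpha_{N-j}-\alpha_j$, so that $\gamma_j\le\gamma_0=\alpha$ and $\gamma_1\ge0$. Adding the bound of Lemma 3.1 to its symmetric version and using (3), we get
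$$\alpha\sum_id_i\le(c+1)\alpha+\sum_{j=0}^{c-1}\gamma_j-\gamma_1.\tag{6}$$

*Suppose $c\ge2$.* The right side is at most $2c\alpha$. Hence all $d_i=2$, so $c\ge3$, and equality forces $\gamma_2=\alpha$. In particular $\alpha_1=0$ and $\alpha_{N-1}=\alpha$.

By Lemma 3.1, $P$ contains a smooth point of $Z_s$, and likewise $P'$ contains a smooth point of $Z'_s$. So Lemma 2.3 applies. Assuming $a\ge b$ by symmetry, (5) gives $\dim W\ge1$. But $W$ is finite: there are finitely many nodes, and at each one the differentials satisfy a single relation up to scalars. This is a contradiction.

*Suppose $c=1$.* Now (6) reads $d_1\alpha\le3\alpha-\gamma_1$. So $d_1=3$, the weights $\alpha_1,\dots,\alpha_{N-1}$ have a common value $\beta$, and both bounds are equalities. In particular $\rho=\alpha+\beta$.

By (1), every monomial of the equation $\bar F_1$ of $Z_s$ has weight at least $\alpha+\beta$. As $\bar F_1$ is irreducible, one of its monomials is prime to $x_N$, whence $3\beta\ge\alpha+\beta$. So $2\beta\ge\alpha$, and by symmetry $2(\alpha-\beta)\ge\alpha$. Thus $\alpha=2\beta$, and all monomials of $\bar F_1$ have weight at least $3\beta$.

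At $[1:0:\dots:0]$, the form $\bar F_1$ therefore has no constant or linear term, and its quadratic term is divisible by $x_N$. Its Hessian has rank at most $2<N$, so this singular point is not a node. This is again a contradiction. ∎

#### 3.2.3. Proof of Theorem 1.6 for $n=1$

Outside the three exceptions, $m=\sum d_i-N-1$ is positive. The dualizing sheaves are $\mathcal O(m)$, so $Z$ and $Z'$ are stable curves. By [DM, Theorem 1.11], the isomorphism of their generic fibres extends to an isomorphism $h:Z\to Z'$.

The line bundle $L=h^*\mathcal O(1)\otimes\mathcal O(-1)$ is trivial on $Z_\eta$, and $L^{\otimes m}\simeq\mathcal O_Z$. A generator $\sigma$ of the rank one module $H^0(Z,L)$ is nonzero on $Z_s$. As $Z_s$ is reduced, $\sigma^m\in H^0(Z,\mathcal O_Z)=R$ is a unit. So $L$ is trivial.

By linear normality, $h$ is induced by an element of $PGL_{N+1}(R)$. This element agrees with $f_\eta$ on $Z_\eta$, hence equals $f_\eta$ by [Be, §3.1.3]. ∎

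#### 3.2.4. The exceptions

Over $\mathbb C$, the stabilizers of a smooth quadric and of the plane cubic $x_0x_1x_2=0$ contain $\mathbb G_m$. So does the stabilizer of
$$x_0x_N+\sum_{j=1}^{N-1}x_j^2=\sum_{j=1}^{N-1}j\,x_j^2=0.$$
The only singular points of this variety are $[1:0:\dots:0]$ and $[0:\dots:0:1]$. At each of them, the first equation eliminates one variable and the second defines a node. This completes the proof of Theorem 1.6.

### 3.3. Multiplicities

#### 3.3.1. Two results of commutative algebra

Let $A$ be a finite flat local $R$-algebra, with an $R$-algebra map $\pi:A\to R$ of kernel $\mathfrak p$. Suppose that $\pi(\operatorname{Ann}\mathfrak p)\neq0$, and write this ideal as $t^{\kappa(A)}R$. The numerical criterion of Wiles and Lenstra [dSRS, Criterion I] gives
$$\kappa(A)\le\operatorname{length}_R(\mathfrak p/\mathfrak p^2),\quad\text{with equality if }A\text{ is a complete intersection over }R.\tag{7}$$

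The next lemma is classical (see [Li, §1]).

**Lemma 3.2.** *Let $m$ be the multiplicity of $A$, and let $\operatorname{Spec}B$ be the blow-up of its maximal ideal $\mathfrak m$. Then $A\subset B\subset A\otimes K$, the ring $B$ is a product of finite local $R$-algebras of multiplicity at most $m$, and $\mathfrak m^{m-1}B\subset A$.*

*Proof.* As $k$ is infinite, $\mathfrak m$ has a principal reduction $(\theta)$. Then $B=A[\mathfrak m/\theta]\subset A\otimes K$ is finite over $A$, and $\mathfrak mB=\theta B$. It is a product of local rings because $R$ is complete. Since $B/A$ has finite length,
$$\dim_kB/\theta B=\operatorname{length}A/\theta A=m.$$
This bounds the multiplicities of the factors.

The images in $B/\theta B$ of the modules $\theta^{-r}\mathfrak m^r$ increase strictly with $r$ until they fill it. They therefore fill it for $r=m-1$. By Nakayama's lemma $B=\theta^{1-m}\mathfrak m^{m-1}$, so $\mathfrak m^{m-1}B=\theta^{m-1}B\subset A$. ∎

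#### 3.3.2. A bound for the determinant

**Proposition 3.3.** *If $Z'_s$ is reduced, then $\rho\le\alpha\,(c+\mu(Z)-1)$.*

*Proof.* Write $\mu=\mu(Z)$. Fix a test section, and put $y_j=x_j-z_j$ for $1\le j\le N$.

*Step 1: a slice through $z$.* The ring $\mathcal O=\widehat{\mathcal O}_{Z,p}$ is Cohen–Macaulay of dimension $n+1$, with maximal ideal $(t,y)$. Choose $R$-linear forms $\ell_1,\dots,\ell_n$ in $y$ with general reductions. They have the following three properties.

- They cut $Z_s$ in a finite scheme near $p$.
- Their initial forms cut the tangent cone of $\mathcal O$ down to dimension $1$, because $y=0$ defines at most a line in that cone.
- The square matrix with rows $J(z)$ and $\ell$ has nonzero determinant. Indeed, this determinant is a nonzero polynomial in the coefficients of $\ell$, and it has nonzero reduction after division by a power of $t$.

After an $R$-linear change of the $y_j$, the $\ell_i$ are $y_{c+1},\dots,y_N$. From now on $y=(y_1,\dots,y_c)$, and all polynomials are restricted to $\ell=0$. The ring
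$$A_0=\mathcal O/(\ell)=R[[y]]/(F)$$
is a finite flat complete intersection over $R$.

By the second property, there is a $\theta$ such that $(\ell,\theta)$ is a reduction of the maximal ideal of $\mathcal O$. The length of $A_0/\theta A_0$ is then the multiplicity of $\mathcal O$. So $A_0$ has multiplicity at most $\mu$.

By the third property, $\delta=v\big(\det\frac{\partial F}{\partial y}(0)\big)$ is finite. The section $y=0$ thus corresponds to a direct factor $K\varepsilon$ of $A_0\otimes K$, with $\varepsilon$ idempotent. By (7), $\kappa(A_0)=\delta$.

*Step 2: successive blow-ups.* Given $A_i$, let $B_i$ be its blow-up as in Lemma 3.2. Let $A_{i+1}$ be the local factor of $B_i$ through which the section lifts. By induction, $A_i$ has maximal ideal $(t,y/t^i)$ and multiplicity at most $\mu$.

The annihilator of the ideal of the section in $A_i$ is $A_i\cap K\varepsilon$. So $\kappa(A_i)$ is the least $r$ with $t^r\varepsilon\in A_i$. As $t^{\mu-1}B_i\subset A_i$, we have $\kappa(A_i)\le\kappa(A_{i+1})+\mu-1$. Therefore
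$$\delta\le\kappa(A_\alpha)+\alpha(\mu-1).\tag{8}$$

*Step 3: equations for $A_\alpha$.* The ring $A_\alpha$ is a quotient of $R[[u]]$, where $u=y/t^\alpha$. On the slice, each $x'_j-z'_j=t^{-\alpha_j}(x_j-z_j)$ is an $R$-linear form in $u$. So the $F'_i$ lie in $R[u]$. They vanish in $A_0\otimes K$, hence in the torsion-free ring $A_\alpha$.

Differentiating (1) gives
$$t^\alpha\frac{\partial F}{\partial y}(0)=V(z')\frac{\partial F'}{\partial u}(0).$$
By (7),
$$\kappa(A_\alpha)\le v\Big(\det\frac{\partial F'}{\partial u}(0)\Big)=c\alpha+\delta-\rho.$$
Substituting into (8) proves the proposition. ∎

*Proof of Theorem 1.7(1).* Add Proposition 3.3 to its symmetric version. By (3), $\sum d_i\le2c+\mu(Z)+\mu(Z')-2$. ∎

### 3.4. Embedding codimension

Assume that $Z_s$ and $Z'_s$ are integral, and write $e=e(Z)$ and $e'=e(Z')$. Let $\nu$ and $\nu'$ be the $t$-adic valuations on $S$ defined by the subrings $R[x]/(F)$ and $R[x']/(F')$. The first subring is contained in the second, so $\nu\le\nu'$.

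For $0\le r\le c$, let $\varphi(r)$ be the least value of $\nu'$ on the $r\times r$ minors of $V$. Let $\varphi'(r)$ be the least value of $\nu$ on those of $V'$. The symmetry exchanges $\varphi$ and $\varphi'$. Let $D_r=\tau(r)+2r$ be the sum of the $r$ largest degrees.

**Lemma 3.4.** *We have $\varphi'(r)\le\varphi(c-r)-\rho+\alpha D_r$.*

*Proof.* Choose a minor $M$ of $V$ of size $c-r$ with $\nu'(M)=\varphi(c-r)$. By (2) and Jacobi's formula for the minors of an inverse, some $r\times r$ minor of $V'$ equals
$$\pm\,t^{\alpha\sum_{i\in I}d_i}\,M/\det V$$
in $S$, where $|I|=r$. The claim follows from $\nu(M)\le\nu'(M)$. ∎

**Lemma 3.5.** *If $0\le r<c-e$, then $\varphi(r+1)\le\varphi(r)+\alpha$.*

*Proof.* For each minor $M$ of $V$ that is nonzero in $S$, the form $t^{-\nu'(M)}M$ has nonzero reduction on $Z'_s$. As $Z'_s$ is integral, some test section avoids the zeros of all these reductions. Let $m_1\le\dots\le m_c$ be the valuations of the elementary divisors of $V(z')$. Then $\varphi(r)=m_1+\dots+m_r$.

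At $p$ we have $F_i\equiv\sum_jJ_{ij}(z)(x_j-z_j)$ modulo the square of the maximal ideal. So the embedding codimension of $Z$ at $p$ is the corank of $J(z)$ modulo $t$. Hence $\operatorname{Coker}J(z)$ is generated by $e$ elements.

By (4), $t^\alpha\operatorname{Coker}V(z')$ is a quotient of $\operatorname{Coker}J(z)$. So at most $e$ of the $m_i$ exceed $\alpha$, and $m_{r+1}\le\alpha$. ∎

*Proof of Theorem 1.7(2).* The inequality is clear if $e+e'\ge c$. Otherwise, the two lemmas and their symmetric versions give
$$\varphi'(e)\le\varphi(e')+(c-e-e')\alpha-\rho+\alpha D_e,$$
$$\varphi(e')\le\varphi'(e)+(c-e-e')\alpha-\rho'+\alpha D_{e'}.$$
Adding these and using (3) yields $D_c\le2(c-e-e')+D_e+D_{e'}$. This is $\tau(c)\le\tau(e)+\tau(e')$. ∎

### 3.5. Separated stacks

*Proof of Corollary 1.8.* We first check that the conditions are open on $H$. Geometric reducedness and integrality are open in proper flat families. The embedding codimension of a fibre at a point is the corank of the Jacobian. Its multiplicity is the least length at that point of its intersection with a linear space of codimension $n$ through the point. Both invariants are thus upper semicontinuous on the universal family, which is proper over $H$.

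Assertions 1 and 2 now follow from Theorem 1.7 and the valuative criterion.

For assertion 3, suppose first that $2e<c$. Then $e/(c-e)\le(c-1)/(c+1)$, so
$$\tau(e)\le e(d_c-2)<(c-e)(d_1-2)\le\tau(c)-\tau(e),$$
and assertion 2 applies.

Suppose instead that $2e\ge c$. Divide the degrees into two groups of sizes $\lfloor c/2\rfloor$ and $\lceil c/2\rceil$. Since $n\ge3$, there are smooth complete intersections of these two multidegrees, of positive dimension, in complementary linear subspaces of $\mathbb P^N_{\mathbb C}$. Their join is an integral complete intersection whose Jacobian has rank at least $\lfloor c/2\rfloor$ everywhere. It therefore belongs to the stack. Scaling one of the two groups of coordinates preserves it, so its stabilizer contains $\mathbb G_m$ and the stack is not separated. ∎
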